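\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{qn}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\im}{im}
\newcommand{\down}{{\downarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Growth of Noetherian algebras with binomial relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Stephenson and Zhang showed that a locally finite graded right Noetherian algebra has subexponential growth, and it is an open question whether the growth must be polynomial. We prove that it is for all algebras with binomial relations, and in particular for all graded semigroup algebras. It follows that a right Noetherian semigroup algebra with a homogeneous presentation satisfies a polynomial identity. We also show that the support of any group grading on a Noetherian connected graded domain generates a virtually abelian group, and that a cancellative monoid with right Noetherian algebra has a virtually polycyclic group of fractions as soon as its group of units is virtually polycyclic. The main step is to construct, from the ascending chain condition alone, a subgroup of codimension one in the group of fractions.
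\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $k$ be a field, and let $A=\bigoplus_{n\geq 0}A_n$ be a nonzero graded $k$-algebra which is \emph{locally finite}, meaning that each $A_n$ is finite-dimensional. Its growth function is
$$f_A(n):=\dim_k(A_0\oplus\dots\oplus A_n).$$
If $A$ is commutative and Noetherian, then $f_A$ grows like a polynomial. Without commutativity, Stephenson and Zhang \cite{SZ} proved that a right Noetherian algebra $A$ has subexponential growth, and that the growth is polynomial if $A$ is also connected and of finite global dimension. Their work left the following open.

\begin{qn}\label{main}
Does every locally finite graded right Noetherian algebra have finite Gelfand--Kirillov dimension?
\end{qn}

We study this question for algebras with binomial relations. Precisely, we call $A$ \emph{binomial} if it has a homogeneous basis $\mathcal{B}$ such that the product of any two elements of $\mathcal{B}$ is a scalar multiple (possibly zero) of an element of $\mathcal{B}$. Every quotient of a finitely generated free algebra, or of the path algebra of a finite quiver, by homogeneous relations of the form
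$$u=\lambda v\qquad(u,v\text{ monomials},\ \lambda\in k)$$
is binomial.

The most studied examples are the semigroup algebras $k[S]$, whose Noetherian theory is the subject of the book \cite{JObook}. Two of the principal structure theorems in that theory take a restriction on size as a \emph{hypothesis}. Gateva-Ivanova, Jespers and Okni\'nski \cite{GJO} proved that, if $S$ has a homogeneous presentation and $k[S]$ is right Noetherian \emph{of finite Gelfand--Kirillov dimension}, then $k[S]$ satisfies a polynomial identity. Jespers and Okni\'nski \cite{JO1,JO2} determined when $k[S]$ is right Noetherian, for $S$ a submonoid \emph{of a virtually polycyclic group}.

There is a well-known obstacle to removing these hypotheses. If $S$ is cancellative and $k[S]$ is right Noetherian, then $S$ has a group of fractions $G$, and $k[G]$ is Noetherian. But it is an old problem, usually attributed to Baer, whether a group with Noetherian group ring is virtually polycyclic. Such groups are known to be amenable \cite{KL}, which does not exclude intermediate growth. We get around the obstacle by using the divisibility order that $S$ induces on $G$.

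\subsection*{Results}

We write $f\asymp g$ if $f(n)/g(n)$ lies between two positive constants for all large $n$. Our main theorem answers Question \ref{main} for binomial algebras.

\begin{mainthm}\label{A}
Let $A$ be a locally finite graded binomial algebra over any field. If $A$ is right Noetherian, then $f_A(n)\asymp n^d$ for some $d\in\N$. In particular, $\GKdim A$ is finite, and is an integer.
\end{mainthm}

\textit{Remarks.}
\begin{enumerate}[label=(\roman*),noitemsep]
\item No homological assumption is made. Nor need $A$ be connected, semiprime, left Noetherian or generated in degree one.
\item We do not answer Question \ref{main} for arbitrary graded algebras. What our method gives beyond the binomial case is Corollary \ref{cor: gradings} below.
\end{enumerate}

The growth hypothesis in the theorem of \cite{GJO} quoted above is therefore redundant:

\begin{cor}\label{cor: PI}
Let $S$ be a monoid with finitely many generators, defined by relations $u=v$ in which $u$ and $v$ are words of equal length. If $k[S]$ is right Noetherian, then it has finite Gelfand--Kirillov dimension and satisfies a polynomial identity.\qed
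\end{cor}

We deduce Theorem \ref{A} from a result about cancellative monoids. We say that a monoid \emph{has ACC} if it satisfies the ascending chain condition on right ideals, and that it is \emph{graded} if it is equipped with a homomorphism $\deg$ to $(\N,+)$ with finite fibres. A cancellative monoid $S$ with ACC always has a group of right fractions $SS^{-1}$.

\begin{mainthm}\label{B}
Let $S$ be a cancellative monoid with ACC, and let $G=SS^{-1}$.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is graded, then $G$ is finitely generated and virtually abelian.
\item If $k[S]$ is right Noetherian, and the group of units of $S$ is virtually polycyclic, then $G$ is virtually polycyclic.
\end{enumerate}
\end{mainthm}

No grading is needed in (b). That part shows that the group of fractions of a monoid with right Noetherian algebra can be a counterexample to Baer's problem only if the group of units already is one. The chain condition on the monoid would not suffice there:

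\begin{ex}\label{ex: BS}
Let $G=\langle u,t\mid t^{-1}ut=u^2\rangle$ and $S=\{t^nu^m:n\in\N,\ m\in\Z\}$. The nonempty right ideals of $S$ are the sets $t^nS$, and the group of units is $\langle u\rangle$, but $G$ is not virtually polycyclic.
\end{ex}

The proof of Theorem \ref{B} is an induction, in which we pass from $S$ to a submonoid that plays the role of a facet of a polyhedral cone. Such a submonoid is supplied by our last main result. The terminology is explained in \S\ref{subsec: divisibility} and \S\ref{subsec: quoted}.

\begin{mainthm}\label{C}
Let $G$ be a finitely generated group, and let $S\neq G$ be a submonoid with ACC which generates $G$ as a group. Then $G$ has a subgroup $H$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $H$ is generated by $S\cap H$,
\item $S\not\subseteq HS^{-1}$,
\item $H$ has codimension one in $G$.
\end{enumerate}
\end{mainthm}

Properties (i) and (ii) allow us to assume inductively that $H$ is virtually polycyclic. Property (iii) then lets us apply the algebraic torus theorem of Dunwoody and Swenson \cite{DS}.

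\subsection*{Applications}

Theorem \ref{B} also constrains algebras which are not binomial. Call a grading $A=\bigoplus_{\gamma\in\Gamma}A^\gamma$ by a group $\Gamma$ \emph{compatible} if each $A^\gamma$ is the sum of the spaces $A^\gamma_n:=A^\gamma\cap A_n$.

\begin{cor}\label{cor: gradings}
Let $A$ be a locally finite graded right Noetherian domain, with a compatible grading by a group $\Gamma$. Then $\{\gamma:A^\gamma\neq0\}$ generates a finitely generated, virtually abelian subgroup of $\Gamma$. If $\max_\gamma\dim_kA^\gamma_n$ is bounded by a polynomial in $n$, then $\GKdim A<\infty$.
\end{cor}

We prove this in \S\ref{subsec: applications}, where we also show that the Noetherian property is left-right symmetric for
\begin{enumerate}[noitemsep]
\item algebras of cancellative monoids with a virtually polycyclic group of units,
\item locally finite graded binomial domains.
\end{enumerate}

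\subsection*{Structure of the paper}

In \S\ref{section: prelim} we collect elementary facts on growth and divisibility, and state the two structure theorems that we quote. In \S\ref{section: prime} we attach a graded cancellative monoid to each graded prime quotient of a binomial algebra, which reduces Theorem \ref{A} to Theorem \ref{B}(a). Theorem \ref{C} is proved in \S\ref{section: lower sets}, independently of \S\ref{section: prime}. The proofs of Theorems \ref{B} and \ref{A} are completed in \S\ref{section: fractions}, and the applications come last.

\section{Preliminaries}\label{section: prelim}

\subsection{Growth}

Define $f_N$ for a locally finite $\N$-graded module $N$ just as for algebras. The next two lemmas are standard.

\begin{lem}\label{lem: Hilbert-Serre}
Let $\Lambda$ be a graded $k$-algebra generated by homogeneous elements $z_1,\dots,z_m$ of positive degrees $d_1,\dots,d_m$, where $z_iz_j\in k^\times z_jz_i$ for all $i,j$. Then $\Lambda$ is Noetherian. If $N\neq0$ is a finitely generated $\N$-graded right $\Lambda$-module, then its Hilbert series has the form $p(t)/\prod_i(1-t^{d_i})$ with $p\in\Z[t]$, and $f_N(n)\asymp n^d$ for some $d\in\N$.
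\end{lem}

\begin{proof}
The algebra $\Lambda$ is a quotient of a quantum affine space, so it is Noetherian. As $z_m$ is normal, the kernel and cokernel of right multiplication by $z_m$ on $N$ are finitely generated modules over $\Lambda/z_m\Lambda$, and the form of the Hilbert series follows by induction on $m$. Hence $f_N$ eventually agrees with a quasi-polynomial. Since $f_N$ is non-decreasing, all of its constituent polynomials have the same degree $d$.
\end{proof}

\begin{lem}\label{lem: reduce to primes}
Let $A$ be a locally finite graded right Noetherian algebra. Then there are graded prime ideals $P_1,\dots,P_m$ such that $f_A\asymp\sum_jf_{A/P_j}$.
\end{lem}

\begin{proof}
By considering leading terms, primeness of a graded ideal may be tested on graded ideals. Noetherian induction therefore gives graded primes with $P_1\cdots P_m=0$. Each factor $P_1\cdots P_{j-1}/P_1\cdots P_j$ is a finitely generated $\N$-graded right $A/P_j$-module, so its growth function is at most a constant multiple of $f_{A/P_j}$. On the other hand, $f_{A/P_j}\leq f_A$ for every $j$.
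\end{proof}

\subsection{Divisibility and the chain condition}\label{subsec: divisibility}

We allow right ideals of a monoid to be empty. For any monoid $S$, the following are equivalent (see Higman \cite{Higman}):
\begin{enumerate}[label=(\alph*),noitemsep]
\item $S$ has ACC;
\item every subset $Y\subseteq S$ has a finite subset $E$ with $YS=ES$;
\item for every sequence $x_1,x_2,\dots$ in $S$, there are $i<j$ with $x_j\in x_iS$.
\end{enumerate}

If $S$ is cancellative with ACC and $a,b\in S$, then applying (c) to the sequence $a^ib$ gives $a^nb\in bS$ for some $n\geq1$. Thus $S$ satisfies the right Ore condition, and embeds in a group $SS^{-1}$.

\begin{notn}
Let $S$ be a submonoid of a group $G$. For $x,y\in G$, write $x\leq y$ if $y\in xS$. This is a preorder on $G$, invariant under left multiplication. For $Y\subseteq G$, put
$$\down Y:=YS^{-1}=\{x\in G:x\leq y\text{ for some }y\in Y\}.$$
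We call $Y$ a \emph{lower set} if $Y=\down Y$, and \emph{directed} if it is nonempty and any two of its elements have an upper bound in $Y$.
\end{notn}

\begin{lem}\label{lem: submonoids}
Let $S$ be a submonoid with ACC of a group $G$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item The sets $S\cap\down Y$, for $Y\subseteq G$, satisfy the descending chain condition.
\item For any subgroup $L$, the monoid $S\cap L$ has ACC, and the preorder it defines on $L$ is the restriction of $\leq$.
\item If $M$ is a submonoid of $S$, then the subgroup generated by $M$ is contained in $\down M$.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $S\cap\down Y$ in $S$ is a right ideal, which gives (i). For $x,y\in L$ we have $x^{-1}y\in S$ if and only if $x^{-1}y\in S\cap L$, so (ii) follows from criterion (c).

For (iii), let $m\in M$. The sets $Y_n:=m^n\down M=\down(m^nM)$ form a descending chain. Since $m^nM\subseteq S$, we have $Y_n=\down(S\cap Y_n)$, so the chain stabilises by (i). Cancelling a power of $m$ gives $m\down M=\down M$. Hence $\down M$ is invariant under the subgroup generated by $M$, and it contains $1$.
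\end{proof}

\subsection{Graded monoids}

In a graded cancellative monoid, the elements of degree $0$ form a finite cancellative monoid, so they are exactly the units. The subexponential bound in the next proof is the monoid form of the argument of \cite{SZ}.

\begin{lem}\label{lem: graded}
Let $S$ be a graded cancellative monoid with ACC, and let $G=SS^{-1}$. Then:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $S$ is finitely generated,
\item $S$ has no free subsemigroup of rank $2$,
\item $G$ has no free subgroup of rank $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of positive degree form a right ideal $ES$ with $E$ finite. By induction on degree, $S$ is generated by $E$ and the finite group of units, proving (i).

Fix a real number $0<t<1$. We claim that $\sum_{s\in S}t^{\deg s}<\infty$. Choose $x_1,x_2,\dots\in S$ successively, for as long as possible, subject to
$$t^{\deg x_j}\leq2^{-j-1}\qquad\text{and}\qquad x_j\notin x_1S\cup\dots\cup x_{j-1}S.$$
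By ACC the process stops, say after $m\geq0$ steps. The elements outside $x_1S\cup\dots\cup x_mS$ then have bounded degree, so there is a finite number $c$ of them. Writing $h_n=\sum_{\deg s\leq n}t^{\deg s}$, we obtain
$$h_n\leq c+\sum_{j=1}^mt^{\deg x_j}h_n\leq c+\tfrac12h_n.$$
So $h_n\leq2c$ for all $n$, as claimed.

Therefore the sets $S_{\leq n}:=\{s:\deg s\leq n\}$ grow subexponentially, and (ii) follows. If $S$ is generated in degrees at most $r$, then $\liminf_n|S_{\leq n+r}|/|S_{\leq n}|=1$, and $sS_{\leq n}\subseteq S_{\leq n+r}$ for each generator $s$. Thus a subsequence of $(S_{\leq n})$ is a F{\o}lner sequence for $G$. So $G$ is amenable, which implies (iii).
\end{proof}

\begin{lem}\label{lem: finite over commutative}
In the situation of Lemma \ref{lem: graded}, suppose that $G$ is virtually abelian. Then $S=EC$, where $E\subseteq S$ is finite and $C$ is a commutative submonoid generated by finitely many elements of positive degree.
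\end{lem}

\begin{proof}
Choose a free abelian subgroup $Z$ of finite index in $G$, and put $C=S\cap Z$. By Lemmas \ref{lem: submonoids}(ii) and \ref{lem: graded}(i), $C$ is finitely generated. Its elements of degree $0$ form a finite subgroup of $Z$, which is trivial. For each coset $gZ$, there is a finite subset $E_g\subseteq S\cap gZ$ with $S\cap gZ\subseteq E_gS$. If $y=xs$ with $x,y\in gZ$ and $s\in S$, then $s\in C$. Hence $S\cap gZ=E_gC$, and we take the union over the finitely many cosets.
\end{proof}

\subsection{Two structure theorems}\label{subsec: quoted}

\begin{defn}
Let $G$ be a group with a finite generating set $\Sigma$, and let $H$ be a subgroup. The \emph{coset graph} has vertex set $H\backslash G$, and an edge from $Hg$ to $Hgs$ for each coset $Hg$ and each $s\in\Sigma$. We say that $H$ has \emph{codimension one} if this graph has more than one end. Equivalently, $H\backslash G$ can be divided into two infinite subsets with only finitely many edges between them. This does not depend on $\Sigma$.
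\end{defn}

A group \emph{splits} over a subgroup $C$ if it is an amalgamated product $G_1*_CG_2$ with $G_1\neq C\neq G_2$, or an HNN extension with associated subgroup $C$.

\begin{thm}[Algebraic torus theorem, Dunwoody--Swenson \cite{DS}]\label{thm: torus}
Let $G$ be a finitely generated group which has a virtually polycyclic subgroup of codimension one. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $G$ is virtually polycyclic,
\item $G$ has a non-elementary Fuchsian quotient with virtually polycyclic kernel,
\item $G$ splits over a virtually polycyclic subgroup.
\end{enumerate}
\end{thm}

(The theorem is often stated with a minimality assumption on the subgroup. To meet it, choose a virtually polycyclic subgroup of codimension one whose Hirsch length is as small as possible.)

\begin{thm}[Jespers--Okni\'nski \cite{JO1,JO2}; see also {\cite[Chapter 4]{JObook}}]\label{thm: JO}
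Let $S$ be a submonoid of a virtually polycyclic group. The following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $S$ has ACC,
\item $k[S]$ is right Noetherian,
\item $k[S]$ is left Noetherian,
\item $S$ has a group of fractions, and this group has a normal subgroup $N$ of finite index such that $S\cap N$ is finitely generated and $[N,N]\subseteq S$.
\end{enumerate}
\end{thm}

\section{Prime quotients of binomial algebras}\label{section: prime}

In this section, $A$ is a locally finite graded right Noetherian algebra which is binomial with basis $\mathcal{B}$, and $R=A/P$ for a graded prime ideal $P$. The image of $\mathcal{B}$ in $R$ need not be linearly independent, so we work with it only as a spanning set.

\subsection{Elements of minimal rank}

Let $\Omega\subseteq R$ be the set of nonzero elements which are scalar multiples either of $1$ or of the image of an element of $\mathcal{B}$. Then $\Omega$ consists of homogeneous elements and spans $R$, and $\Omega\cup\{0\}$ is closed under multiplication. Up to scalars, $\Omega$ has finitely many elements of each degree.

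\begin{lem}\label{lem: Omega}
For every sequence $x_1,x_2,\dots$ in $\Omega$, there are $i<j$ with $x_j\in x_i\Omega$.
\end{lem}

\begin{proof}
This is clear if some $x_i$ is a scalar, so suppose that each $x_i$ is a multiple of the image of some $b_i\in\mathcal{B}$. As $A$ is right Noetherian, $b_j\in\sum_{i<j}b_iA$ for some $j$. This right ideal is spanned by the products $b_ib$ with $i<j$ and $b\in\mathcal{B}$, each of which is a multiple of a basis element. So $b_j$ is a nonzero multiple of a single such product, and we take images in $R$.
\end{proof}

By Goldie's theorem, $R$ has a simple Artinian right quotient ring $Q$. We view $Q$ as the endomorphism ring of a finite-dimensional vector space over a division ring, so that each element has an image and a rank. We extract a cancellative monoid from $\Omega$ by passing to elements of minimal rank, a standard device in the theory of matrix semigroups \cite{Okninski}.

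Let $\rho$ be the least rank of an element of $\Omega$, and choose $w\in\Omega$ of rank $\rho$. Since $R$ is prime and spanned by $\Omega$, there is $x\in\Omega$ with $wxw\neq0$. By minimality, $\im(wxw)=\im(w)$. Put
$$a:=wx\in\Omega.$$
Then $a$ maps $\im(w)$ onto itself, so $\im(a^2)=\im(a)=\im(w)$. Let $e\in Q$ be the projection onto $\im(a)$ along $\ker(a)$. It is an idempotent of rank $\rho$, and $a$ is a unit of the ring $eQe$. Define
$$M:=\{ey:y\in\Omega\}\cap(eQe)^\times,\qquad S_R:=M/k^\times e,\qquad B:=\mathrm{span}_kM.$$

\begin{propn}\label{propn: monoid}
With this notation:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $S_R$ is a cancellative monoid with ACC,
\item the rule $\deg(ey)=\deg y$ makes $S_R$ a graded monoid and $B$ a graded algebra,
\item $eR_na\subseteq B_{n+\deg a}$ for all $n$.
\end{enumerate}
\end{propn}

\begin{proof}
If $ey,ey'\in M$, then $eye=ey$, so $(ey)(ey')=eyy'$. This is nonzero, so $yy'\in\Omega$. Thus $M$ is a submonoid of $(eQe)^\times$ containing the central subgroup $k^\times e$, and $S_R$ is a submonoid of a group.

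Left multiplication by $a$ is injective on $eQe$. It sends $ey\in M$ to $ay\in\Omega$, which is homogeneous of degree $\deg a+\deg y$. Hence the degree of an element of $M$ is well defined and additive, there are finitely many elements of each degree up to scalars, and the spans $B_n$ of the elements of degree $n$ are linearly independent. This proves (ii).

Given $m_1,m_2,\dots\in M$, Lemma \ref{lem: Omega} gives $i<j$ and $y\in\Omega$ with $am_j=am_iy$. Multiplying on the left by the inverse of $am_i$ in $eQe$, we get $m_i^{-1}m_j=ey$. So $ey\in M$ and $m_j\in m_iM$, which completes the proof of (i).

For (iii), let $y\in\Omega$ have degree $n$, and suppose that $eya\neq0$. This element lies in $eQe$, because $a=ae$. So $aya=a(eya)$ is nonzero, and it belongs to $\Omega$. It therefore has rank at least $\rho$. Hence $eya$ has rank $\rho$, and is a unit of $eQe$. That is, $eya=e(ya)$ is an element of $M$ of degree $n+\deg a$.
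\end{proof}

\subsection{Criterion for polynomial growth}

\begin{lem}\label{lem: comparison}
There are positive integers $c$ and $r$ such that $f_B(n)\leq f_R(n+r)$ and $f_R(n)\leq cf_B(n+r)$ for all $n$.
\end{lem}

\begin{proof}
Left multiplication by $a$ embeds $B_n$ in $R_{n+\deg a}$, which gives the first inequality.

A nonzero ideal of a prime right Noetherian ring contains a regular element. So $RaR$ contains a regular element $z=\sum_{i=1}^mu_iav_i$. By Proposition \ref{propn: monoid}(iii), we may define a linear map
$$R\to B^{m^2},\qquad y\mapsto(ev_iyu_ja)_{i,j},$$
and it raises degrees by at most a constant. It is injective, since
$$zyz=\sum_{i,j}u_ia\,(ev_iyu_ja)\,v_j.$$
The second inequality follows, with $c=m^2$.
\end{proof}

\begin{thm}\label{thm: criterion}
If the group of fractions of $S_R$ is virtually abelian, then $f_R(n)\asymp n^d$ for some $d\in\N$.
\end{thm}

\begin{proof}
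Write $S_R=EC$ as in Lemma \ref{lem: finite over commutative}, and lift the generators of $C$ to elements $z_1,\dots,z_m\in M$. These have positive degrees and commute up to nonzero scalars. As a right module over the subalgebra that they generate, $B$ is generated by lifts of the elements of $E$. So $f_B(n)\asymp n^d$ for some $d$ by Lemma \ref{lem: Hilbert-Serre}, and Lemma \ref{lem: comparison} transfers this to $R$.
\end{proof}

\section{Directed lower sets}\label{section: lower sets}

We now adopt the hypotheses of Theorem \ref{C}: $G$ is a finitely generated group, generated by a submonoid $S\neq G$ with ACC. Fix a finite subset $\Sigma\subseteq S$ which generates $G$ as a group.

Let $\mathcal{X}$ be the set of directed lower sets $D\subsetneq G$, with the topology induced from the product space $\{0,1\}^G$. It contains $\down\{1\}=S^{-1}$, and $G$ acts on it by homeomorphisms through left multiplication. The subgroup $H$ will be the stabiliser of a suitable point of $\mathcal{X}$.

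\begin{ex}
If $S=\N^2$ and $G=\Z^2$, then $\mathcal{X}$ consists of the quadrants $\{x\leq m,\ y\leq n\}$ and the half-planes $\{x\leq m\}$ and $\{y\leq n\}$. There are three orbits. The two closed orbits consist of half-planes, and their stabilisers are generated by the two facets of $S$.
\end{ex}

Spaces of this kind go back at least to Nica's work on Wiener--Hopf algebras \cite{Nica}. Our use of countability is similar in spirit to Karlsson's observation that a countable horofunction boundary has a finite orbit (see \cite{TY}).

\subsection{The topology of $\mathcal{X}$}

For $x,y\in G$, put $\mathcal{X}(x,y):=\{D\in\mathcal{X}:x\in D,\ y\notin D\}$. These sets form an open cover of $\mathcal{X}$.

\begin{lem}\label{lem: topology}
Each $\mathcal{X}(x,y)$ is compact and countable. Hence $\mathcal{X}$ is a countable, locally compact Hausdorff space.
\end{lem}

\begin{proof}
For $u,v\in G$, the set $S\cap u^{-1}vS$ is a right ideal of $S$. So there is a finite set $E(u,v)$ with $uS\cap vS=E(u,v)S$. A nonempty lower set $D$ is directed if and only if, for all $u,v\in G$,
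$$u,v\in D\ \Longrightarrow\ D\cap E(u,v)\neq\emptyset.$$
Each of these conditions involves finitely many coordinates of $\{0,1\}^G$, and so is closed. The conditions that $D$ be a lower set, that $x\in D$ and that $y\notin D$ are also closed. Thus $\mathcal{X}(x,y)$ is compact.

If $D$ is a directed lower set containing $x$, then $D=\down(D\cap xS)$. Moreover, $xS\setminus D=xI$ for a right ideal $I$ of $S$, and so $I$ determines $D$. Since $S$ is countable and its right ideals are finitely generated, there are countably many choices for $I$.
\end{proof}

\subsection{Boundaries and stabilisers}

\begin{notn}
Put $\mathcal{C}:=\bigcup_{s\in\Sigma}\mathcal{X}(1,s)$, a compact subset of $\mathcal{X}$. The \emph{boundary} of $D\in\mathcal{X}$ is
$$\partial D:=\{g\in D:gs\notin D\text{ for some }s\in\Sigma\}=\{g\in G:g^{-1}D\in\mathcal{C}\}.$$
\end{notn}

\begin{lem}\label{lem: boundary cofinal}
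For every $D\in\mathcal{X}$ we have $D=\down\partial D$. In particular, every $G$-orbit in $\mathcal{X}$ meets $\mathcal{C}$.
\end{lem}

\begin{proof}
Let $M$ be the monoid generated by $\Sigma$. By Lemma \ref{lem: submonoids}(iii), $\down M=G$, and so $\down(gM)=G$ for every $g$. Now let $g\in D$. Since $D$ is a proper lower set, it does not contain $gM$, and so $gs_1\cdots s_n\notin D$ for some $s_i\in\Sigma$. If $n$ is minimal, then $gs_1\cdots s_{n-1}$ is an element of $\partial D$ lying above $g$.
\end{proof}

\begin{propn}\label{propn: finite orbit}
Some $G$-orbit in $\mathcal{X}$ has finite intersection with $\mathcal{C}$.
\end{propn}

\begin{proof}
By Lemma \ref{lem: boundary cofinal}, every nonempty closed $G$-invariant subset of $\mathcal{X}$ meets the compact set $\mathcal{C}$. So any chain of such subsets has nonempty intersection, and Zorn's lemma gives a minimal one, $\mathcal{Z}$.

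By Lemma \ref{lem: topology}, $\mathcal{Z}$ is a nonempty countable locally compact Hausdorff space, so it has an isolated point by the Baire category theorem. The non-isolated points of $\mathcal{Z}$ therefore form a proper closed invariant subset, which must be empty. Thus $\mathcal{Z}\cap\mathcal{C}$ is both discrete and compact, hence finite, and any orbit in $\mathcal{Z}$ will do.
\end{proof}

\begin{cor}\label{cor: facet}
There is $D\in\mathcal{X}$, with stabiliser $H$, such that $D=\down H$ and $\partial D$ is a finite union of cosets $Hg$.
\end{cor}

\begin{proof}
Take $D$ in the orbit given by Proposition \ref{propn: finite orbit}, and let $H$ be its stabiliser. The fibres of the map $g\mapsto g^{-1}D$ are the cosets $Hg$, so $\partial D=Hg_1\cup\dots\cup Hg_m$ for some $g_1,\dots,g_m$. By Lemma \ref{lem: boundary cofinal}, $D=\bigcup_i\down(Hg_i)$.

We claim that $D=\down(Hg_i)$ for some $i$. Otherwise, choose $x_i\in D\setminus\down(Hg_i)$ for each $i$. A common upper bound in $D$ for $x_1,\dots,x_m$ then lies in none of the sets $\down(Hg_i)$, which is impossible.

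For this $i$, the set $g_i^{-1}D$ has stabiliser $H':=g_i^{-1}Hg_i$ and equals $\down H'$. Its boundary is $g_i^{-1}\partial D=\bigcup_jH'g_i^{-1}g_j$. So it has the required properties.
\end{proof}

\textit{Proof of Theorem \ref{C}.} Let $D$ and $H$ be as in Corollary \ref{cor: facet}.

\begin{enumerate}[label=(\roman*)]
\item Let $h\in H$. As $D=\down H$ is directed, there is $t\in H$ with $1\leq t$ and $h\leq t$. Then $t$ and $h^{-1}t$ lie in $S\cap H$, and $h=t(h^{-1}t)^{-1}$.

\item We have $\down S=G$ by Lemma \ref{lem: submonoids}(iii). So the proper lower set $D=HS^{-1}$ cannot contain $S$.

\item Divide the vertices of the coset graph into those cosets contained in $D$ and those contained in $G\setminus D$. Since $D$ is a lower set, an edge from $Hg$ to $Hgs$ can join the two parts only if $g\in D$ and $gs\notin D$, in which case $g\in\partial D$. There are therefore finitely many such edges.

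It remains to see that both parts are infinite. Choose $x\in S\setminus D$. For $n\geq1$ we have $x^{-n}\leq1$ and $x\leq x^n$, so $x^{-n}\in D$ and $x^n\notin D$. In particular $x^n\notin H$, so the cosets $Hx^n$ for $n\in\Z$ are distinct. Infinitely many of them lie in each part.\qed
\end{enumerate}

\section{The group of fractions}\label{section: fractions}

\subsection{Ascending HNN extensions}

We call $G$ a \emph{strictly ascending HNN extension} of $C$ if
$$G=\langle C,t\mid t^{-1}ct=\varphi(c)\text{ for all }c\in C\rangle,$$
where $\varphi$ is an injective endomorphism of $C$ which is not surjective. In that case $C\subsetneq tCt^{-1}\subsetneq t^2Ct^{-2}\subsetneq\cdots$.

\begin{lem}\label{lem: alternatives}
Let $G$ be a finitely generated group with no free subgroup of rank $2$, and suppose that $G$ has a virtually polycyclic subgroup of codimension one. Then $G$ is either virtually polycyclic or a strictly ascending HNN extension.
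\end{lem}

\begin{proof}
We apply Theorem \ref{thm: torus}. A non-elementary Fuchsian group contains a free group of rank $2$, and so does any group mapping onto it. So we may assume that $G$ splits over a virtually polycyclic subgroup $C$. We use the standard description of the splittings which produce no free subgroup of rank $2$ (see \cite{Serre}).

If $G=G_1*_CG_2$, then $C$ has index $2$ in both factors. So $C$ is normal with infinite dihedral quotient, and $G$ is virtually polycyclic. If $G$ is an HNN extension, then at least one of the two associated subgroups is the whole base group. If both are, then $G=C\rtimes\Z$ is virtually polycyclic, and otherwise the extension is strictly ascending.
\end{proof}

Example \ref{ex: BS} shows that the second alternative can occur for monoids with ACC. To exclude it in the graded case, we need the usual ping-pong argument to produce a free subsemigroup \emph{inside} $S$.

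\begin{lem}\label{lem: ping-pong}
Let $G$ be a strictly ascending HNN extension, and let $S$ be a submonoid which generates $G$ as a group. Then $S$ contains a free subsemigroup of rank $2$.
\end{lem}

\begin{proof}
Let $\chi:G\to\Z$ be the homomorphism with $\chi(t)=1$ and $\chi(C)=0$. The Bass--Serre tree has vertex set $G/C$, and we give $gC$ the level $\chi(g)$. The neighbours of $gC$ are its parent $gtC$, one level up, and its $[C:\varphi(C)]\geq2$ children, one level down. The upward rays all define the same end $\xi$, which is fixed by $G$. An element $g$ with $\chi(g)\neq0$ fixes no vertex, and translates along an axis running monotonically from $\xi$ down to another end $\xi_g$.

Since $S$ generates $G$, there is $a\in S$ with $\chi(a)\neq0$. The group $G$ is transitive on the vertices of a tree which is not a line, so it does not preserve the axis of $a$. Hence $s\xi_a\neq\xi_a$ for some $s\in S$. Choose $n\geq1$ so large that, for $b:=sa^n\in S$, the integers $\chi(a)$ and $\chi(b)$ are both positive or both negative. Since $b\xi_a=s\xi_a\neq\xi_a$, we have $\xi_b\neq\xi_a$.

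The axes of $a$ and $b$ therefore share an upward ray starting at some vertex $v$, and they descend through different children of $v$. Let $\Delta$ consist of $v$ and its descendants. Let $(\alpha,\beta)$ be whichever of $(a,b)$ and $(a^{-1},b^{-1})$ translates downwards. Then $\alpha\Delta$ and $\beta\Delta$ are disjoint subsets of $\Delta\setminus\{v\}$, so distinct positive words in $\alpha,\beta$ send $v$ to distinct vertices. Thus $\alpha$ and $\beta$ freely generate a free semigroup, and so do $a$ and $b$.
\end{proof}

\subsection{Proof of main results}

\textit{Proof of Theorem \ref{B}.} We treat (a) and (b) together until the last step. In both cases, the group $U$ of units of $S$ is virtually polycyclic. Let $\mathcal{L}$ be the set of subgroups $L\leq G$ which are generated by $S\cap L$, and note that $G\in\mathcal{L}$.

\textbf{Step 1.} \emph{Each $L\in\mathcal{L}$ is finitely generated, has no free subgroup of rank $2$, and is not a strictly ascending HNN extension.}

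In case (a), $S\cap L$ is a graded monoid with ACC by Lemma \ref{lem: submonoids}(ii), and its group of fractions is $L$. The claim follows from Lemmas \ref{lem: graded} and \ref{lem: ping-pong}.

In case (b), $k[G]$ is a right Ore localisation of $k[S]$, so it is right Noetherian. The map sending a subgroup $L$ to the right ideal $\sum_{g\in L}(g-1)k[G]$ preserves strict inclusions. So $G$ satisfies the ascending chain condition on subgroups, and all three assertions follow.

\textbf{Step 2.} \emph{Each $L\in\mathcal{L}$ is virtually polycyclic.}

Suppose not. By Lemma \ref{lem: submonoids}(i), we may choose a counterexample $L$ for which $S\cap\down L$ is minimal. The monoid $T:=S\cap L$ has ACC. If $T=L$, then $L\leq U$ is virtually polycyclic, so $T\neq L$. As $L$ is finitely generated, Theorem \ref{C} applies to $T\subseteq L$. It gives a subgroup $H$ of codimension one in $L$, generated by $T\cap H=S\cap H$, such that $T\not\subseteq HT^{-1}$.

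By Lemma \ref{lem: submonoids}(ii), $HT^{-1}=L\cap\down H$. So $S\cap\down H$ does not contain $T$, and is therefore a proper subset of $S\cap\down L$. Since $H\in\mathcal{L}$, minimality shows that $H$ is virtually polycyclic. By Step 1 and Lemma \ref{lem: alternatives}, so is $L$, a contradiction.

Taking $L=G$ proves (b).

\textbf{Step 3.} In case (a), we now know that $G$ is virtually polycyclic, so Theorem \ref{thm: JO} gives a subgroup $N$ of finite index with $[N,N]\subseteq S$. Then $[N,N]$ lies in the finite group $U$. In a finitely generated group with finite derived subgroup, each generator has a centraliser of finite index, so the centre has finite index. Hence $G$ is virtually abelian.\qed

\textit{Proof of Theorem \ref{A}.} Let $P_1,\dots,P_m$ be the graded primes given by Lemma \ref{lem: reduce to primes}. For each quotient $R=A/P_j$, Proposition \ref{propn: monoid} shows that $S_R$ is a graded cancellative monoid with ACC. Its group of fractions is virtually abelian by Theorem \ref{B}(a), so $f_R(n)\asymp n^{d_j}$ for some $d_j\in\N$ by Theorem \ref{thm: criterion}. Therefore $f_A(n)\asymp n^d$, where $d=\max_jd_j$.

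Finally, $A$ is generated as an algebra by $A_0$ and finitely many homogeneous generators of the right ideal $\bigoplus_{n>0}A_n$. So $f_A$ computes the Gelfand--Kirillov dimension, and $\GKdim A=d$.\qed

\subsection{Applications}\label{subsec: applications}

\textit{Proof of Corollary \ref{cor: gradings}.} Since $A$ is a domain, the set
$$S:=\{(\gamma,n):A^\gamma_n\neq0\}$$
is a submonoid of $\Gamma\times\Z$. It is graded by the second coordinate, as $A$ is locally finite. Each right ideal $I$ of $S$ defines a right ideal $\bigoplus_{(\gamma,n)\in I}A^\gamma_n$ of $A$, and this assignment preserves strict inclusions, so $S$ has ACC. By Theorem \ref{B}(a), $S$ generates a finitely generated, virtually abelian group. Projecting to $\Gamma$ gives the first assertion.

By Lemma \ref{lem: finite over commutative}, the number of $\gamma$ with $A^\gamma_n\neq0$ is bounded by a polynomial in $n$. The second assertion follows.\qed

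\begin{cor}\label{cor: symmetry}
Let $S$ be a cancellative monoid whose group of units is virtually polycyclic. The following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $k[S]$ is right Noetherian,
\item $k[S]$ is left Noetherian,
\item $S$ has a virtually polycyclic group of fractions, with a normal subgroup $N$ of finite index such that $S\cap N$ is finitely generated and $[N,N]\subseteq S$.
\end{enumerate}
If these hold and the group of units is finite, then $k[S]$ satisfies a polynomial identity.
\end{cor}

\begin{proof}
By Theorem \ref{B}(b), applied to $S$ or to its opposite, each of (i) and (ii) implies that $S$ embeds in a virtually polycyclic group. The equivalences now follow from Theorem \ref{thm: JO}. If the group of units is finite, then the group of fractions is virtually abelian, as in Step 3 above. Its group algebra therefore embeds in a matrix ring over a commutative ring.
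\end{proof}

\begin{cor}\label{cor: domains}
Let $A$ be a locally finite graded binomial domain. If $A$ is right Noetherian, then it is a finitely generated module on each side over a graded quotient of a quantum affine space. In particular, $A$ is left Noetherian and has a rational Hilbert series.
\end{cor}

\begin{proof}
As $A$ is a domain, multiplication modulo scalars makes $\mathcal{B}$ a cancellative semigroup $S$. Its elements of degree $0$ form a finite group, so $S$ is a graded monoid. It has ACC, because the span of a right ideal of $S$ is a right ideal of $A$. By Theorem \ref{B}(a) and Lemma \ref{lem: finite over commutative}, $S=EC$ with $E$ finite and $C=S\cap Z$, where $Z$ is a free abelian subgroup of finite index in $SS^{-1}$.

By Theorem \ref{thm: JO}, $k[S]$ is left Noetherian, so the opposite monoid also has ACC. The proof of Lemma \ref{lem: finite over commutative}, with the same $Z$, now gives $S=CE'$ with $E'$ finite. Hence $A$ is finitely generated on each side over the span of $C$, which is an algebra of the kind treated in Lemma \ref{lem: Hilbert-Serre}.
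\end{proof}

\end{document}
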